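\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\Leb}{\mathcal L}

\title{On the plasticity of the unit ball of $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We will construct a non-expansive bijection of the closed unit ball of the real space $L^1[0,1]$ onto itself which is not an isometry. More generally, we will show that the unit ball of a separable real space $L^1(\mu)$, with $\mu$ $\sigma$-finite, is plastic if and only if $\mu$ is purely atomic.
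\end{abstract}

\maketitle

\section{Introduction}

A metric space $M$ is called \emph{plastic} \cite{NPW} if every bijection $F\colon M\to M$ which is \emph{non-expansive}, i.e.,
\[
d(F(x),F(x'))\le d(x,x')\qquad\text{for all }x,x'\in M,
\]
is an isometry. We are concerned with the closed unit balls of Banach spaces, all of which are real. For these, the following criterion is known \cite{Kurik}.

\begin{theorem}
Let $X$ and $Y$ be Banach spaces and let $F\colon B_X\to B_Y$ be non-expansive. If $F(S_X)\subset S_Y\subset F(B_X)$, then $F$ is the restriction of a surjective linear isometry.
\end{theorem}

Thus a map which disproves plasticity has to move some unit vectors into the open ball, while the remaining unit vectors still cover the whole sphere.

Cascales, Kadets, Orihuela and Wingler \cite{CKOW} proved that strictly convex spaces have plastic balls and asked whether all Banach spaces do. The question has since been studied for one classical space after another. The answer is positive for $\ell^1$ \cite{KZ1}, for $\ell^1$-sums of strictly convex spaces \cite{KZ2}, for $c$ \cite{Leo}, for $C(K)$ with $K$ metrizable and having finitely many accumulation points \cite{Fakhoury}, for $\ell^\infty$ \cite{HL} and for $c_0$ \cite{Tang}. In general it is negative: the recent preprint \cite{nonplastic}, which is the work closest to ours, shows that the ball of $c_0(\N,\ell^1)\oplus_\infty c_0$ is not plastic. None of these results applies to $L^1[0,1]$, and to our knowledge the question has remained open for this space. Our main result, Theorem~\ref{thm:main}, is that the unit ball of $L^1[0,1]$ is not plastic. The proof allows for atoms, and so it decides the question for all separable real $L^1$-spaces, see Theorem~\ref{thm:class}. We do not treat complex or non-separable $L^1$-spaces.

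Our construction shares some features with Hamad's example of a Daugavet space without the weak operator Daugavet property \cite[Lemma~2.2 and Theorem~2.3]{Hamad}. There, bumps are added inductively on finer and finer parts of an interval, and each step leaves some part untouched. The resulting functions obey a hidden constraint: their germ at one distinguished point is controlled by their values elsewhere. This is played against the fact that contractions carry intersections of balls into intersections of balls. We use hidden constraints for the opposite purpose, namely to build a non-expansive map $F$ such that $x$ can be read off from $F(x)$. In Section~2 this is done, for most $x$, by writing $x$ into the germ of $F(x)$ at $0$.

Intersections of balls show where this must fail. If $F(0)=0$ and $\|F(x)\|=1$, then
\[
F\big(B(0,r)\cap B(x,1-r)\big)\subset B(0,r)\cap B(F(x),1-r)\qquad(0\le r\le1).
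\]
In $L^1$ this means that every function lying pointwise between $0$ and $x$ is sent to a function of the same norm between $0$ and $F(x)$. Since $F(x)$ is an arbitrary unit vector, it may vanish near $0$. To handle such points, Section~3 decomposes unit vectors inductively into bumps which can be recovered from their sparse linear combinations. In Section~4 we arrange that only sparse combinations have to be decoded.

Several ideas are borrowed. The parametrization of a Borel set by a closed set is classical \cite[\S13]{Kechris}, and it is applied to plasticity in \cite{nonplastic}. Erasing a small set and sending disjoint vectors to prescribed ones is done linearly in \cite[Proposition~5.11]{MRZ} and \cite[Theorem~2.4]{Hamad}. That order-preserving maps which conserve the integral are non-expansive is due to Crandall and Tartar \cite{CT}.

\section{Covering pairs}

We write $\N=\{1,2,\dots\}$, $L^1=L^1[0,1]$ and $J_j=[2^{-j},2^{-j+1})$ for $j\in\N$, and we denote Lebesgue measure by $\Leb$. Fix $\Gamma\subset\N$ and put
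\[
Y:=L^1\oplus_1\ell^1(\Gamma).
\]
The $L^1$-component of $y\in Y$ is denoted by $y^0$. A reader interested only in $L^1$ may take $\Gamma=\varnothing$ and ignore the superscripts. We first reduce the problem to finding a map which is injective wherever a certain defect function vanishes.

\begin{definition}\label{def:pair}
Let $X$ be a separable Banach space. Let $\Phi\colon B_X\to Y$ and $\kappa\colon B_X\to[0,\infty)$ vanish at $0$, and put $Z:=\{\kappa=0\}$. We call $(\Phi,\kappa)$ a \emph{covering pair} on $X$ if:
\begin{enumerate}
\item $\|\Phi(x)-\Phi(x')\|+|\kappa(x)-\kappa(x')|\le\|x-x'\|$ for all $x,x'\in B_X$;
\item $\Phi$ is injective on $Z$, and $S_Y\subset\Phi(Z)$;
\item if $x\in Z$ and $\|\Phi(x)\|<1$, then $\Phi(x)^0$ is not a nonzero constant on any $J_j$.
\end{enumerate}
\end{definition}

We need two elementary maps. For $y\in Y$ and $r\ge0$, let $t$ be the largest number in $[0,1]$ with $\int_0^t|y^0|\le r$, and let $\Theta(y,r)$ be obtained from $y$ by replacing $y^0$ with $y^0\chi_{[t,1]}$. Then $\Theta(y,0)=y$, and $\Theta(y,r)^0$ vanishes near $0$ whenever $r>0$. In any normed space put $\Psi(z,r):=(1-r/\|z\|)^+z$ for $z\ne0$, and $\Psi(0,r):=0$. On a sum $E\oplus_1E'$ of normed spaces define
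\[
\Lambda(z,w):=\big(\Psi(z,\|w\|),\Psi(w,\|z\|)\big).
\]
At least one component of $\Lambda(z,w)$ is zero, its norm is $\big|\|z\|-\|w\|\big|$, and $\Lambda$ fixes every point with $z=0$ or $w=0$.

\begin{lemma}\label{lem:elementary}
We have $\|\Theta(y,r)-\Theta(z,r')\|\le\|y-z\|+|r-r'|$. The map $\Lambda$ is non-expansive.
\end{lemma}

\begin{proof}
Let $t$ and $t'$ correspond to $(y,r)$ and $(z,r')$. The case $t=t'$ is clear, so assume $t<t'$. Then
\[
\int_t^{t'}|y^0|=\int_0^{t'}|y^0|-r\le\int_0^{t'}|y^0-z^0|+r'-r,
\]
which gives the first assertion.

Let $\|z\|\ge\|z'\|$. If $\|z'\|\le r$, then $\|\Psi(z,r)-\Psi(z',r)\|=(\|z\|-r)^+\le\|z-z'\|$. Otherwise
\[
\Psi(z,r)-\Psi(z',r)=\Big(1-\frac r{\|z\|}\Big)(z-z')+\frac r{\|z\|}\big(\|z\|-\|z'\|\big)\frac{z'}{\|z'\|},
\]
which also has norm at most $\|z-z'\|$. Moreover, $\Psi$ is non-expansive in $r$. This proves the required estimate for $\Lambda$ at $(z,w)$ and $(z',w')$ when $\|z\|-\|w\|$ and $\|z'\|-\|w'\|$ have the same sign. If, say, $\|z\|\ge\|w\|$ and $\|z'\|\le\|w'\|$, then the distance of the images is
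$\|z\|-\|w\|+\|w'\|-\|z'\|\le\|z-z'\|+\|w-w'\|$.
\end{proof}

The next proof uses two facts about Polish spaces. The image of a Borel set under a continuous injection is Borel \cite[Theorem~15.1]{Kechris}. Every Borel set carries a complete separable metric whose topology is finer than the given one and has the same Borel sets \cite[Theorem~13.1]{Kechris}.

\begin{theorem}\label{thm:criterion}
Suppose that there is a covering pair on $X_0$, and let $X:=X_0\oplus_1L^1$. Then there is a non-expansive bijection $F\colon B_X\to B_Y$ with $F(0)=0$ which maps some unit vector into the open unit ball.
\end{theorem}

\begin{proof}
Regard $L^1$ as the $\ell^1$-sum of copies $E_1,E_2,\dots$ of itself and write $x=(x_0,x_1,\dots)$ accordingly. Let $(z_i)$ be dense in the open unit ball $U$ of $Y$, put $k_i:=1-\|z_i\|$, and extend the given pair to $B_X$ by
\[
\Phi(x):=\Phi(x_0)+\sum_{i\ge1}\|x_i\|z_i,\qquad
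\kappa(x):=\kappa(x_0)+\sum_{i\ge1}k_i\|x_i\|.
\]
This is a covering pair with the same set $Z$. In particular, $\|\Phi(x)\|+\kappa(x)\le1$. Put $c_i:=(1-k_i/3)z_i$ and $\varepsilon_n:=4^{-n}/10$. The balls $B(c_i,k_i\varepsilon_2/3)$ cover $U$. Indeed, every $y\in U$ has the form $\frac13(2+\|z\|)z$ with $z\in U$, and along a sequence $z_i\to z$ we have $c_i\to y$ and $k_i\to1-\|z\|>0$.

For all nonempty finite sequences $t=(t_1,\dots,t_n)$ of positive integers choose pairwise disjointly supported unit vectors $f_t\in E_{t_1}$. For $\sigma\in\N^\N$ put
\[
a_\sigma:=\sum_{n\ge1}2^{-n}f_{\sigma|n}\in S_{E_{\sigma_1}}.
\]
If $\sigma$ and $\sigma'$ first differ at place $n$, then $\|a_\sigma-a_{\sigma'}\|=2^{2-n}$. For $t\in\N^n$ and $x\in B_X$ put
\[
h_t(x):=\big(1-2^n\operatorname{dist}(x,\{a_\sigma:\sigma|n=t\})\big)^+.
\]
For fixed $n$ and $x$, at most one of these numbers is nonzero. Hence
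\begin{equation}\label{eq:h}
\sum_{t\in\N^n}|h_t(x)-h_t(x')|\le2^{n+1}\|x-x'\|.
\end{equation}
Also, $h_t(x)>0$ implies $h_{t|l}(x)>0$ for $1\le l\le n$. Finally, choose $(x_j^*)\subset B_{X^*}$ separating the points of $X$, with each term repeated infinitely often, and define a non-expansive map $P\colon B_X\to B_{L^1}\subset B_Y$ by
\[
P(x):=\sum_{j\ge1}\big(\chi_{J_{2j-1}}+x_j^*(x)\chi_{J_{2j}}\big).
\]

We will construct Borel sets $G_t\subset U$ which decrease when $t$ is extended. Call $t$ \emph{alive} if $G_t\ne\varnothing$, and call $\sigma\in\N^\N$ alive if every $\sigma|n$ is. Each alive $t\in\N^n$ will have a point $y_t$, with $y_{(i)}=c_i$ and $y_t\in G_t$ for $n\ge2$, such that
\begin{equation}\label{eq:small}
G_t\subset B(y_t,k_{t_1}\varepsilon_{n+1}/3).
\end{equation}
We first describe the map $F$ associated with any such family. With $t$ ranging over the alive elements of $\N^n$, put
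\[
H_n:=\sum_th_t,\qquad
\delta:=\sum_{n\ge1}\varepsilon_n(1-H_n),\qquad
g:=\sum_{n\ge2}\sum_t h_t\,\frac{3(y_t-y_{t|(n-1)})}{k_{t_1}},
\]
and define
\[
F:=\Theta\Big(\Big(1-\frac\kappa3\Big)\Phi+\frac\kappa3\,g,\ \frac{\kappa\delta}3\Big)+\frac{\kappa\delta}3\,P.
\]
By \eqref{eq:h} and \eqref{eq:small}, both $g$ and $\delta$ are $1/5$-Lipschitz and bounded by $1/30$. Therefore $\gamma:=(g,\delta,\delta P)$ is a non-expansive map into the unit ball of $Y\oplus_1\R\oplus_1Y$. By Lemma~\ref{lem:elementary},
\begin{align*}
\|F(x)-F(x')\|
&\le\Big(1-\frac{\kappa(x)}3\Big)\|\Phi(x)-\Phi(x')\|+\frac23|\kappa(x)-\kappa(x')|
+\frac{\kappa(x)}3\|\gamma(x)-\gamma(x')\|\\
&\le\|x-x'\|,
\end{align*}
where we used $2/3\le1-\kappa(x)/3$. Moreover, $F=\Phi$ on $Z$ and $\|F(x)\|\le1-\frac23\kappa(x)$. In particular, $F(0)=0$ and $F(S_{E_1})\subset U$.

The closed sets $C_n:=\{H_n=0\}$ increase with $n$. If $x$ belongs to none of them, then the alive sequences $t$ with $h_t(x)>0$ form a branch $\sigma$, and $x=a_\sigma$. Conversely, for alive $\sigma$ we have $H_n(a_\sigma)=1$ for every $n$. Thus $B_X$ is the disjoint union of
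\[
Z,\qquad C:=\bigcup_nC_n\setminus Z,\qquad\{a_\sigma:\sigma\text{ alive}\}.
\]
On the last set $\delta=0$, and the series for $g$ telescopes, so that
\begin{equation}\label{eq:branch}
F(a_\sigma)=\lim_ny_{\sigma|n}.
\end{equation}
For $x\in C$ the number $\psi:=\kappa(x)\delta(x)/3$ is positive. For all large $j$, the function $F(x)^0$ therefore equals $\psi$ on $J_{2j-1}$ and $\psi x_j^*(x)$ on $J_{2j}$. Hence $F$ is injective on $C$, and $F(C)\subset U\setminus\Phi(Z)$ by Definition~\ref{def:pair}(3).

It remains to choose the family so that the points \eqref{eq:branch} fill the rest of $U$ exactly once. The key observation is that $C_n$ and $F|_{C_n}$ depend only on the sets and points indexed by sequences of length at most $n$. Indeed, $h_t=0$ on $C_n$ for every alive $t$ of length at least $n$.

The set $U\setminus\Phi(Z)$ is Borel. Partition it into Borel sets $G_{(i)}\subset B(c_i,k_i\varepsilon_2/3)$; empty sets are allowed in all partitions. Suppose that the family has been defined up to length $n$. Then $K_n:=F(C_n\setminus Z)$ is already determined. It is Borel, because $F$ is continuous and injective on $C_n\setminus Z$, as we see by temporarily taking all later $G_t$ empty. For $t\in\N^n$ choose a complete separable metric $d_t$ on $G_t\setminus K_n$ whose topology is finer than the norm topology and has the same Borel sets. Partition $G_t\setminus K_n$ into Borel sets $G_{(t,j)}$, $j\in\N$, which have norm diameter at most $k_{t_1}\varepsilon_{n+2}/3$ and $d_{t|l}$-diameter at most $2^{-n}$ for $l=1,\dots,n$. Choose a point $y_{(t,j)}$ in each nonempty one. This completes the induction.

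Let $\sigma$ be alive. For each $n$, the sequence $(y_{\sigma|l})_{l>n}$ is $d_{\sigma|n}$-Cauchy, so \eqref{eq:branch} gives $F(a_\sigma)\in G_{\sigma|n}\setminus K_n$. Hence distinct alive branches have distinct images, all in $U\setminus(\Phi(Z)\cup F(C))$. Conversely, a point $y$ of this set lies in $\bigcap_nG_{\sigma|n}$ for some $\sigma$, and then $y=F(a_\sigma)$ by \eqref{eq:small}. Since $S_Y\subset\Phi(Z)$, the map $F$ is a bijection onto $B_Y$.
\end{proof}

\section{Bumps on dyadic blocks}

For $n\in\N$, an \emph{$n$-block} is a finite set
\[
W_n(\omega):=\{\omega+k2^{-n}:0\le k<2^n\},\qquad 0\le\omega<2^{-n}.
\]
The $n$-blocks partition $[0,1)$, and any two blocks are nested or disjoint. Let $A_nf(s)$ be the mean of $f$ over the $n$-block containing $s$. Jessen's theorem \cite{Jessen} states that $A_nf\to\int f$ almost everywhere for every $f\in L^1$. It follows, by comparison with $A_n\min(f_k,k)$ and $A_nf$, that
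\begin{equation}\label{eq:Jessen}
0\le f_n\uparrow f\quad\Longrightarrow\quad A_nf_n\to\int_0^1 f\in[0,\infty]\quad\text{almost everywhere}.
\end{equation}
In particular,
\begin{equation}\label{eq:many}
\Leb(G)>0\quad\Longrightarrow\quad 2^nA_n\chi_G(s)>20n^2\quad\text{for almost every $s$ and all large $n$}.
\end{equation}
Call a set \emph{invariant} if it contains every block which it meets. By Jessen's theorem, invariant Borel sets have measure $0$ or $1$. Every null set is contained in an invariant Borel null set. As all our operations are performed within blocks, we may discard such sets whenever convenient.

Starting with the intervals $[k,k+1)$, $k\in\mathbb Z$, define partitions $\mathcal P_1,\mathcal P_2,\dots$ of $\R$ as follows. To obtain $\mathcal P_n$, split each interval $[a,b)$ of the preceding partition into intervals $[a_k,a_{k+1})$ of length at most $2^{-n}$, where $a=a_0<a_1<\dots$ are rational and tend to $b$. Each new interval has its closure inside the old one. Consequently,
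\begin{equation}\label{eq:nested}
\text{every decreasing sequence $P_n\in\mathcal P_n$ has exactly one common point}.
\end{equation}
For $a\in\R$, let $q_n(a)$ be the endpoint nearest to $0$ of the interval of $\mathcal P_n$ containing $a$. Then $q_n(a)$ lies between $0$ and $a$, and $|q_n(a)|\uparrow|a|$.

A \emph{profile} is a family $y=(y^i)_{i\in\{0\}\cup\Gamma}$ of real Borel functions on $[0,1)$ such that $y^i$ is constant for $i\in\Gamma$. For any family of functions we write $|y|:=\sum_i|y^i|$. We identify $Y$ with the space of profiles for which $\|y\|=\int|y|$ is finite, modulo null sets, and put
\[
S':=\{y\in S_Y:y^0\ne0\}.
\]
Let $q_ny$ have the coordinates $q_n\circ y^i$ for $i\le n$ and $0$ for $i>n$. The \emph{type} of $y$ on $W_n(\omega)$ is the list of the intervals of $\mathcal P_n$ containing the numbers
\[
y^0(\omega+k2^{-n})\quad(0\le k<2^n),\qquad y^i\quad(i\in\Gamma,\ i\le n).
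\]
We call $n$ its \emph{level}. The set $\mathcal T$ of all types is countable.

There is a Cantor set of real numbers which are algebraically independent over $\Q$ \cite{Mycielski}. After a rational affine change it lies in $[1/4,1/3]$. Fix a Borel injection $\xi$ of $\mathcal T\times\{1,2\}\times[0,1)$ into this set.

Given a profile $y$, we inductively define Borel families $u_n=(u_n^i)$ and $v_n=(v_n^i)$. The bumps $v_n$ will serve to exhaust $y$, and the disjointly supported bumps $u_n$ will serve to store information. Suppose that they are defined for the indices less than $n$, and put
\[
p_{n-1}:=\sum_{l<n}(u_l+v_l),\qquad r_n:=q_ny-p_{n-1}.
\]
A point $s$ is \emph{free} at step $n$ if $r_n^0(s)\ne0$ and $u_l(s)=0$ for all $l<n$. An $n$-block $W$ is \emph{active} if
\begin{enumerate}
\item[(i)] $\big|A_n|q_ny|-1\big|<\frac13A_n|r_n|$ on $W$, and
\item[(ii)] for some $j$, the set $W\cap J_j$ contains more than $20n^2$ free points.
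\end{enumerate}
On an active block $W$, on which $y$ has type $\tau$, we make the following definitions.
\begin{itemize}
\item For the least $j$ as in (ii), put $u_n^0(s):=\xi(\tau,1,s)r_n^0(s)$ at the $20n^2$ leftmost free points of $W\cap J_j$.
\item For every $j$ such that $r_n^0$ is nonzero at $20n^2$ or more points of $W\cap J_j$, put $v_n^0(s):=\xi(\tau,2,s)r_n^0(s)$ on $W\cap J_j$.
\item For $i\in\Gamma$, put $v_n^i:=r_n^i/4$ on $W$.
\end{itemize}
All other values of $u_n$ and $v_n$ are zero. By induction, each coordinate of $r_n$, $u_n$, $v_n$ and $p_n$ is zero or has the sign of the corresponding coordinate of $y$, and
\begin{equation}\label{eq:room}
|p_n^i|\le|(q_ny)^i|-\tfrac13|r_n^i|,\qquad
r_n^i(s)\ne0\iff(q_ny)^i(s)\ne0.
\end{equation}
Together with (i), this gives
\begin{equation}\label{eq:below}
A_n|p_n|<1\quad\text{on every active $n$-block}.
\end{equation}

\begin{lemma}\label{lem:exhaust}
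Let $y$ be a profile and let $I$ be the set of points which lie in infinitely many active blocks. Then $\Leb(I)=1$ if $y\in S'$, and $\Leb(I)=0$ otherwise. In the first case, $y=\sum_n(u_n+v_n)$ almost everywhere.
\end{lemma}

\begin{proof}
The set $I$ is invariant, so it has measure $0$ or $1$. Let $p$ be the coordinatewise limit of $(p_n)$.

Suppose that $\Leb(I)=1$. Then $y^0$ is not zero almost everywhere, by (ii). Up to a null set, $\{y^0\ne0\}$ is the union of those sets $J_j\cap\{(q_ky)^0\ne0\}$ which have positive measure. By \eqref{eq:many} and \eqref{eq:room}, for almost every $s$ there are thus infinitely many $n$ with $|v_n^i(s)|\ge|r_n^i(s)|/4$ for all $i$. Since $v_n^i(s)\to0$ and $r_n^i(s)\to y^i(s)-p^i(s)$, we obtain $p=y$ almost everywhere. As $|r_n|\le|q_ny|$, condition (i) implies $A_n|q_ny|<3/2$, so $|y|$ is integrable by \eqref{eq:Jessen}. Now \eqref{eq:Jessen} gives $A_n|r_n|=A_n|q_ny|-A_n|p_{n-1}|\to0$ almost everywhere, and (i) yields $\|y\|=1$.

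Suppose next that $y\in S'$ and $\Leb(I)=0$. For almost every $s$, the sequence $(p_n(s))$ is eventually constant. By \eqref{eq:room}, we have $|p^0|<|y^0|$ almost everywhere on $\{y^0\ne0\}$. Hence, almost everywhere,
\[
A_n|q_ny|\to1,\qquad A_n|r_n|\to1-\int|p|>0,
\]
and (i) holds for all large $n$. Let $G$ be the set of points where $y^0\ne0$ and all $u_n$ vanish. Take $s\notin I$ with $y^0(s)\ne0$. If $s$ lies in no active block, then $s\in G$. Otherwise $s$ lies in a largest active block. By (ii), that block contains a free point which was left unused, and this point belongs to $G$. Countably many translates of $G$ therefore cover almost all of $\{y^0\ne0\}$, so $\Leb(G)>0$. Choose $j$ and $k$ such that $G\cap J_j\cap\{(q_ky)^0\ne0\}$ has positive measure. The points of this set are free at every step $n\ge k$. By \eqref{eq:many}, condition (ii) also holds almost everywhere for all large $n$. This contradicts $\Leb(I)=0$.
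\end{proof}

Whether an $n$-block $W$ is active, and the values of $u_l$ and $v_l$ on $W$ for $l\le n$, depend only on $W$ and on the type of $y$ on $W$. We may therefore collect the bumps of all profiles in a single measure space.

\begin{definition}
A \emph{cell} is a pair $e=(\tau,W)$, where $\tau$ is a type of some level $n$ and $W$ is an $n$-block which is active for the profiles of type $\tau$ on $W$. We write $W(e):=W$, $u_e:=u_n\chi_W$ and $v_e:=v_n\chi_W$. The set of all cells is $\E$, and $\E(y)$ is the set of cells $(\tau,W)$ such that $y$ has type $\tau$ on $W$. We write $e'\preceq e$ if $W(e')\subset W(e)$ and $e'\in\E(y)$ for one, equivalently every, profile $y$ with $e\in\E(y)$.

A set of cells is \emph{coherent} if any two of its cells whose blocks meet are comparable. It is \emph{point-finite} if almost every point lies in the blocks of only finitely many of its cells. We use the same words for a function $b\ge0$ on $\E$ if they apply to $\{b>0\}$.
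\end{definition}

The relation $\preceq$ is a partial order in which each cell has finitely many predecessors. Each set $\E(y)$ is coherent and contains the predecessors of its elements. Adding all predecessors to a coherent set leaves it coherent, and adding them to a point-finite set leaves it point-finite.

Identify the $n$-blocks with $[0,2^{-n})$. Running the construction for a step profile which has type $\tau$ on every $n$-block shows that the cells of type $\tau$ form a Borel subset of $[0,2^{-n})$, and that their bumps depend on them in a Borel way. Let $\lambda$ be the sum of the Lebesgue measures on these countably many sets. A Borel set of cells is $\lambda$-null exactly when the union of its blocks is $\Leb$-null. Put
\[
\alpha(e):=\sum_s|u_e(s)|,\quad\beta(e):=\sum_s|v_e(s)|,\quad
d\rho:=\alpha\,d\lambda,\quad d\nu:=\beta\,d\lambda,\quad\mu:=\rho+\nu.
\]
Since $\alpha,\beta>0$, these measures have the same null sets. For Borel $b\ge0$ we have
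\begin{equation}\label{eq:measures}
\int b\,d\rho=\int_0^1\sum_eb(e)|u_e(s)|\,ds,\qquad
\int b\,d\nu=\int_0^1\sum_eb(e)|v_e(s)|\,ds.
\end{equation}
For $y\in S'$ put $m(y):=\chi_{\E(y)}$. By Lemma~\ref{lem:exhaust}, this is a unit vector of $L^1(\mu)$.

\begin{lemma}\label{lem:coherent}
Let $b\colon\E\to[0,1]$ be Borel and coherent. If $b$ is point-finite, then $\int b\,d\mu<1$. Otherwise almost every point lies in infinitely many blocks of cells in $\{b>0\}$, and $b\le m(y)$ almost everywhere for some $y\in S'$.
\end{lemma}

\begin{proof}
Suppose that $b$ is point-finite, and put $f:=\sum_eb(e)(|u_e|+|v_e|)$. Let $G_n$ be the union of the $n$-blocks which are maximal among the blocks of the cells in $\{b>0\}$. These Borel sets are disjoint, and $f=0$ almost everywhere outside their union. If $W(e)$ is such a maximal block, then every cell of $\{b>0\}$ whose block meets $W(e)$ precedes $e$. Hence $A_nf<1$ on $G_n$ by \eqref{eq:below}, and
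\[
\int b\,d\mu=\sum_n\int_{G_n}f=\sum_n\int_{G_n}A_nf<1.
\]

Suppose that $b$ is not point-finite. By coherence, each block carries at most one cell of $\{b>0\}$. The set of points lying in infinitely many of these blocks is invariant, and so it has measure $1$. At such a point $s$ the corresponding cells form an infinite chain. By \eqref{eq:nested}, their types determine unique numbers $y^0(s)$ and $y^i(s)$, $i\in\Gamma$, which are Borel functions of $s$. For $i\in\Gamma$ the function $y^i$ is constant on blocks, hence constant almost everywhere. After discarding an invariant null set, we have a profile $y$ with $\{b>0\}\subset\E(y)$. Lemma~\ref{lem:exhaust} shows that $y\in S'$.
\end{proof}

The next lemma is the hidden constraint obeyed by our bumps.

\begin{lemma}\label{lem:sparse}
Let $a,b\colon\E\to\R$ be Borel. Call the bump $u_e^0$ \emph{used} if $a(e)\ne0$, and $v_e^0$ \emph{used} if $b(e)\ne0$. Suppose that almost every point lies in the supports of only finitely many used bumps, and of at most six of each level. If
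\[
\sum_e\big(a(e)u_e^0+b(e)v_e^0\big)
\]
equals a constant $c$ almost everywhere on $J_j$, then almost every point of $J_j$ lies in the support of no used bump. In particular, $c=0$.
\end{lemma}

\begin{proof}
The family of all nonzero numbers $u_e^0(s)$ and $v_e^0(s)$ is algebraically independent over $\Q$. Indeed, each of them is its own value of $\xi$, multiplied by a nonzero element of the field generated by the values of $\xi$ at types of lower level. If finitely many of them are ordered by level, each is therefore transcendental over the field generated by the earlier ones.

Discard an invariant null set containing all exceptional points. Let $G$ be the set of points of $J_j$ covered by a used bump, and let $G_n\subset G$ consist of the points covered by no used bump of level greater than $n$. Then $G_n\uparrow G$. Fix an $n$-block $W$, and let $N$ be the number of used bumps of level at most $n$ whose supports meet $W\cap J_j$. Such a bump of level $l$ is nonzero at $20l^2$ or more points of $W\cap G$. Therefore
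\[
N\le\sum_{l\ge1}\frac{6\,\#(W\cap G)}{20l^2}\le\frac12\,\#(W\cap G).
\]
Let $\mathbb K$ be the field generated over $\Q$ by $c$ and the coefficients of these $N$ bumps. Let $\mathcal V$ be the finite set of their nonzero values at the points of $W\cap G_n$. The equation at each $s\in W\cap G_n$ expresses one of the values at $s$ over $\mathbb K$ in terms of the other values at $s$. Hence
\[
\#\mathcal V\le\operatorname{trdeg}_\Q\mathbb K(\mathcal V)\le N+1+\#\mathcal V-\#(W\cap G_n).
\]
We conclude that $A_n\chi_{G_n}\le\frac12A_n\chi_G+2^{-n}$ almost everywhere. Integrating and letting $n\to\infty$, we get $\Leb(G)\le\frac12\Leb(G)$, so $G$ is null.
\end{proof}

\section{Non-plastic balls}

The linear contraction given by summing the bumps sends $m(y)$ to $y$. It also sends $m(y)/2$ to $y/2$, a sum to which Lemma~\ref{lem:sparse} does not apply. We repair this by first cancelling incompatible coefficients and then moving mass to cells of lower level. Put
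\[
\mathcal K:=\{b\in L^1(\nu):0\le b\le1\},
\]
and denote the norms of $L^1(\rho)$, $L^1(\nu)$ and $L^1(\mu)$ by subscripts. Statements about elements of these spaces are understood up to null sets.

\begin{lemma}\label{lem:pour}
There are non-expansive maps $\Lambda_\infty,D\colon\mathcal K\to\mathcal K$ which fix $0$ and every $m(y)$, $y\in S'$, and have the following properties:
\begin{enumerate}
\item $\Lambda_\infty b$ is coherent and $\Lambda_\infty b\le b$;
\item $\|Db\|_\nu=\|b\|_\nu$;
\item if $Db(e)>0$, then $b(e')>0$ for some $e'\succeq e$;
\item if $Db(e)>0$, then $Db(e'')=1$ for every $e''\prec e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The contribution of the cells of level at most $n$ to $\|b\|_\nu$ is
\[
\int_0^{2^{-n}}\sum_{W(e)\subset W_n(\omega)}\beta(e)|b(e)|\,d\omega.
\]
Consider a Borel operation which leaves the cells of level greater than $n$ alone and acts separately within each $n$-block. If it is non-expansive for the weighted $\ell^1$-norm in the integrand, then it is non-expansive on $\mathcal K$.

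A type determines finitely many types of lower level by restriction to sub-blocks. We can thus enumerate $\mathcal T=\{\tau_1,\tau_2,\dots\}$ so that each type comes after all of these.

For a cell $e$, let $\mathcal C(e)$ be the countable set of cells $e'$ with $W(e')\subset W(e)$ and $e'\not\preceq e$. Define $\Lambda_k$ by applying $\Lambda$, for the weighted $\ell^1$-norms, to the pair $(b(e),b|_{\mathcal C(e)})$ for each cell $e$ of type $\tau_k$. These cells have disjoint blocks, so $\Lambda_k$ is non-expansive by Lemma~\ref{lem:elementary}. It satisfies $0\le\Lambda_kb\le b$ and fixes coherent functions. For each $e$ of type $\tau_k$, the function $\Lambda_kb$ vanishes at $e$ or on all of $\mathcal C(e)$. The decreasing limit
\[
\Lambda_\infty b:=\lim_k\Lambda_k\cdots\Lambda_1b
\]
therefore has the required properties.

For $e'\prec e$, to \emph{pour $e$ into $e'$} means to replace the masses $a'=\beta(e')b(e')$ and $a=\beta(e)b(e)$ by
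\[
\min\{a+a',\beta(e')\}\qquad\text{and}\qquad(a+a'-\beta(e'))^+,
\]
respectively. These are nondecreasing functions of $a+a'$ with sum $a+a'$. Hence pouring conserves mass and is non-expansive. It keeps the values of $b$ in $[0,1]$, does not increase $b(e)$, and does not decrease $b(e')$. Define $D_k$ by pouring each cell $e$ of type $\tau_k$ successively into all its proper predecessors, ordered by increasing level and then by the leftmost points of their blocks. Each $D_k$ is non-expansive and fixes $0$ and every $m(y)$.

Apply $D_1,D_2,\dots$ successively to $b$. By the choice of the enumeration, the value at a cell of type $\tau_k$ is unchanged before step $k$ and can only increase after that step. In particular, step $k$ changes the function by at most twice the integral of $b$ over the cells of type $\tau_k$. Thus
\[
Db:=\lim_kD_k\cdots D_1b
\]
exists both pointwise and in $L^1(\nu)$. The map $D$ is non-expansive and satisfies (2). It satisfies (3) because mass moves only to predecessors.

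Suppose that $Db(e)>0$ and $e''\prec e$. Either $e$ kept some mass at its own step, or it later received mass from a cell $e'\succ e$. In the second case, $e'$ was poured into $e''$ before it was poured into $e$. In both cases some cell was poured into $e''$ without being emptied, so that the value at $e''$ became $1$. This happened after the step belonging to $e''$, and so the value remained $1$. This proves (4).
\end{proof}

\begin{theorem}\label{thm:main}
The unit ball of $L^1[0,1]$ is not plastic. More generally, for every $\Gamma\subset\N$ there is a non-expansive bijection of the unit ball of $L^1[0,1]\oplus_1\ell^1(\Gamma)$ onto itself which fixes $0$ and maps some unit vector into the open unit ball.
\end{theorem}

\begin{proof}
Let $X_1:=L^1(\mu)$ and $M:=\{m(y):y\in S'\}$. The measure $\mu$ is a nonzero, atomless, $\sigma$-finite measure on a standard Borel space, so $X_1$ is isometric to $L^1$ by \cite[Theorem~17.41]{Kechris}. By Theorem~\ref{thm:criterion}, it suffices to find a covering pair on $X_0:=X_1\oplus_1\ell^1(\Gamma)$.

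For $b\in L^1(\nu)$, let $Vb\in Y$ be obtained from $\sum_eb(e)v_e$ by replacing each coordinate with index in $\Gamma$ by its integral. By \eqref{eq:measures}, $V$ is a linear contraction. For $x\in B_{X_1}$ define
\begin{gather*}
b_x:=\Lambda_\infty(\min\{x^+,1\}),\qquad
R_\pm(x)(s):=\sup_e x^+(e)\,(u_e^0(s))^\pm,\\
\Phi_1(x):=R_+(x)-R_-(x)+VDb_x,\qquad
\kappa_1(x):=\|x\|_\rho-\|R_+(x)\|-\|R_-(x)\|.
\end{gather*}
For a nonnegative summable sequence $a$, put $\theta(a):=\sum_ka_k-\sup_ka_k$. Both $\sup$ and $\theta$ preserve order. Comparing $a$ and $a'$ with their coordinatewise maximum, as in \cite{CT}, we get
\[
|\sup a-\sup a'|+|\theta(a)-\theta(a')|\le\|a-a'\|_1.
\]
By \eqref{eq:measures},
\begin{equation}\label{eq:kappa}
\kappa_1(x)=\|x^-\|_\rho+\sum_\pm\int_0^1\theta\Big(\big(x^+(e)(u_e^0(s))^\pm\big)_e\Big)\,ds\ge0.
\end{equation}
Hence $(R_+,R_-,\kappa_1)$ is non-expansive from the norm $\|\cdot\|_\rho$ to $L^1\oplus_1L^1\oplus_1\R$. Together with Lemma~\ref{lem:pour}, this gives
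\begin{equation}\label{eq:pair}
\|\Phi_1(x)-\Phi_1(x')\|+|\kappa_1(x)-\kappa_1(x')|
\le\|x-x'\|_\rho+\|x-x'\|_\nu=\|x-x'\|_\mu.
\end{equation}
For $y\in S'$ the bumps $u_e$, $e\in\E(y)$, have disjoint supports. By Lemmas~\ref{lem:exhaust} and~\ref{lem:pour},
\begin{equation}\label{eq:sphere}
\kappa_1(m(y))=0,\qquad\Phi_1(m(y))=y.
\end{equation}

We claim that $\|\Phi_1(x)\|=1$ only if $x\in M$. Indeed, in that case
\[
1\le\|x^+\|_\rho+\|b_x\|_\nu\le\|x\|_\mu\le1.
\]
Since $0\le b_x\le x^+$, we obtain $x=b_x$. So $x$ is coherent, takes values in $[0,1]$ and has norm one. Lemma~\ref{lem:coherent} gives $x\le m(y)$ for some $y\in S'$, and therefore $x=m(y)$.

Next, we claim that $Db_x$ is coherent and point-finite whenever $x\notin M$. Coherence follows from Lemma~\ref{lem:pour}(1) and (3). Suppose that $Db_x$ is not point-finite. By Lemma~\ref{lem:pour}(3), neither is $b_x$. Thus $b_x\le m(y)$ for some $y\in S'$, and also $Db_x\le m(y)$. By Lemma~\ref{lem:coherent}, applied to $Db_x$, almost every cell of $\E(y)$ properly precedes a cell at which $Db_x$ is positive. Lemma~\ref{lem:pour}(4) gives $Db_x=m(y)$, and then Lemma~\ref{lem:pour}(2) gives $b_x=m(y)$. Hence $x^+\ge m(y)$, and $\|x\|_\mu\le1$ forces $x=m(y)$. This proves the claim.

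Let $Z_1:=\{x\in B_{X_1}\setminus M:\kappa_1(x)=0\}$ and take $x\in Z_1$. By \eqref{eq:kappa}, we have $x\ge0$. Moreover, at almost every point, at most one of the bumps $u_e^0$ with $x(e)>0$ is positive and at most one is negative. Therefore
\[
\Phi_1(x)^0=\sum_e\big(x(e)u_e^0+Db_x(e)v_e^0\big).
\]
By the second claim, almost every point is covered by finitely many of the bumps used in this sum, and by at most three of each level. Lemma~\ref{lem:sparse} shows that $\Phi_1(x)^0$ is not a nonzero constant on any $J_j$. If $x,x'\in Z_1$ and $\Phi_1(x)^0=\Phi_1(x')^0$, then the same lemma applies to the difference of the two sums on every $J_j$. The supports of the $u_e$ with $x(e)\ne x'(e)$ thus have null union, and $x=x'$ by \eqref{eq:measures}. So
\begin{equation}\label{eq:injective}
x\mapsto\Phi_1(x)^0\quad\text{is injective on }Z_1.
\end{equation}
For $\Gamma=\varnothing$ we have now shown that $(\Phi_1,\kappa_1)$ is a covering pair.

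In general, consider $T:=\frac23\mathrm{Id}+\frac13\Lambda$ on $X_0=X_1\oplus_1\ell^1(\Gamma)$. This map is non-expansive, and it is injective because $\|Tz-Tz'\|\ge\frac13\|z-z'\|$. It fixes the points with a zero component and strictly decreases the norm of all other points. Writing $T(x,\eta)=(\tilde x,\tilde\eta)$, define on $B_{X_0}$
\[
\Phi(x,\eta):=\Phi_1(\tilde x)+\tilde\eta,\qquad\kappa(x,\eta):=\kappa_1(\tilde x).
\]
Condition (1) of Definition~\ref{def:pair} follows from \eqref{eq:pair}. By the first claim, $\|\Phi(x,\eta)\|=1$ exactly when $x\in M$ and $\eta=0$, or $x=0$ and $\|\eta\|=1$. By \eqref{eq:sphere}, these points lie in $Z=\{\kappa=0\}$ and are mapped bijectively onto $S_Y$. At every other point of $Z$ we have $\tilde x\in Z_1$ and $\Phi(x,\eta)^0=\Phi_1(\tilde x)^0$, which gives (3). At these points, $\Phi(x,\eta)$ determines $\tilde x$ by \eqref{eq:injective}, then $\tilde\eta$, and finally $(x,\eta)$. Thus (2) holds as well.
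\end{proof}

We conclude with the resulting classification.

\begin{theorem}\label{thm:class}
Let $\mu$ be any $\sigma$-finite measure such that $L^1(\mu)$ is separable. Then the unit ball of $L^1(\mu)$ is plastic if and only if $\mu$ is purely atomic.
\end{theorem}

\begin{proof}
If $\mu$ is purely atomic, then $L^1(\mu)$ is finite-dimensional or isometric to $\ell^1$. Compact metric spaces are plastic \cite{NPW}, and so is the unit ball of $\ell^1$ \cite{KZ1}. Otherwise, $L^1(\mu)$ is isometric to $L^1[0,1]\oplus_1\ell^1(\Gamma)$ for some $\Gamma\subset\N$, see \cite[\S14]{Lacey}, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
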